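\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\s{{\mathbb S}}
\def\C{{\mathbb C}}
\def\ii{{\mathrm i}}
\def\oD{\overline{\Delta}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\title[Polyharmonic CMC hypersurfaces]{On the scalar curvature of polyharmonic CMC hypersurfaces in pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^m$ be a non-minimal CMC hypersurface, with shape operator $A$, in a pseudo-Riemannian space form. Branding, Montaldo, Oniciuc and Ratto determined when $M^m$ is $r$-harmonic, assuming that $\trace A^2$ is constant. We prove that for $r=3$ this assumption is superfluous, in every dimension and signature and for every Jordan form of $A$. For arbitrary $r$, we show that it suffices to assume that the principal curvatures vary only in one principal direction. We also remove the assumption for compact $4$-harmonic CMC hypersurfaces of the Euclidean sphere. The main tool is a residue identity for the resolvent of a Codazzi tensor.
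\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M\to N$ be a smooth map between pseudo-Riemannian manifolds, $\tau(\varphi)$ its tension field and $\oD$ the rough Laplacian on $\varphi^{-1}TN$. The \emph{$r$-energy functionals} are
\[
\begin{split}
E_{2s}(\varphi)&=\frac12\int_M\langle\oD^{s-1}\tau(\varphi),\oD^{s-1}\tau(\varphi)\rangle\,dV,\\
E_{2s+1}(\varphi)&=\frac12\int_M\langle\nabla^\varphi\oD^{s-1}\tau(\varphi),\nabla^\varphi\oD^{s-1}\tau(\varphi)\rangle\,dV .
\end{split}
\]
The critical points of $E_r$ are called \emph{$r$-harmonic}, or \emph{triharmonic} if $r=3$. A hypersurface is $r$-harmonic if its isometric immersion is, and \emph{proper} $r$-harmonic if in addition it is not minimal. The basic criterion for hypersurfaces with constant mean curvature (CMC) was obtained in \cite{MOR} in the Riemannian case and in \cite[Theorem 3.5]{BMOR} for indefinite metrics.

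\begin{theorem}[\cite{BMOR,MOR}]\label{Th-known}
Let $r\ge3$ and let $M^m$ be a nondegenerate hypersurface of the space form $N^{m+1}_t(c)$, with constant mean curvature $\alpha\neq0$, shape operator $A$ and unit normal $\eta$, $\langle\eta,\eta\rangle=\varepsilon$. Suppose that $\trace A^2$ is constant. Then $M^m$ is $r$-harmonic if and only if
\begin{equation}\label{criterion}
(\trace A^2)^{r-3}\Big[\varepsilon(\trace A^2)^2-m\,c\,\trace A^2-(r-2)m^2c\,\alpha^2\Big]=0 .
\end{equation}
\end{theorem}

For $r=3$ the first factor is to be read as $1$ (see Remark~\ref{Rem-r=3}). By the Gauss equation, the hypothesis on $\trace A^2$ says that the scalar curvature is constant. It turns a system of partial differential equations into an algebraic equation, and it is natural to ask whether it follows from $r$-harmonicity.

The results on this question that we know of concern $r=3$. In the Riemannian case, the answer is positive for surfaces \cite{MOR} and under restrictions on the number of principal curvatures (Chen and Guan \cite{CG1,CG2}). Fu and Yang \cite{FY} removed these restrictions when $c\ne0$ and obtained partial results when $c=0$. In the pseudo-Riemannian case, surfaces were treated in \cite{BMOR} and hypersurfaces with few principal curvatures by Du \cite{Du}, in both cases for diagonalizable $A$. For an indefinite metric, however, $A$ may have complex eigenvalues and Jordan blocks, $\trace A^2$ has no sign, and its gradient may be a null vector.

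Our first aim is to answer the question completely for $r=3$. Our second aim is to weaken the hypothesis of Theorem~\ref{Th-known} for every $r$. Neither result restricts the dimension, the signature, the number of principal curvatures or the Jordan form of $A$. For $r\geq4$ we do not settle the question in full generality.

Section~\ref{Sec-prel} fixes the notation and gives the equations for $r$-harmonic CMC hypersurfaces. The results are stated in Section~\ref{Sec-results} and proved in Section~\ref{Sec-proofs}.

\section{Pseudo-Riemannian hypersurfaces, Codazzi tensors and $r$-harmonicity}\label{Sec-prel}

Hypersurfaces $\varphi:M^m\to N^{m+1}_t(c)$ are smooth, connected and nondegenerate. Here $t$ is the index and $c$ the curvature of the ambient space, which is a pseudo-Euclidean space or a quadric $\langle x,x\rangle=1/c$ in such a space. We have $\nabla^N_X\eta=-AX$, and the mean curvature vector is $\alpha\eta$. We put
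\[
h=\trace A=\varepsilon m\alpha,\qquad S=\trace A^2 .
\]
The scalar curvature is $m(m-1)c+\varepsilon(h^2-S)$. The \emph{principal curvatures} are the complex eigenvalues of $A$, and $\Delta=-\diver\grad$.

Changing the sign of the ambient metric preserves $\eta$, $A$ and $r$-harmonicity. It changes the signs of both $\varepsilon$ and $c$, so it also preserves \eqref{criterion}. Therefore, \emph{in all computations we assume that $\varepsilon=1$}. We extend all tensors complex linearly, and use complex frames $\{e_i\}$ with $\langle e_i,e_j\rangle=\delta_{ij}$. The Gauss equation is
\begin{equation}\label{Gauss}
R(X,Y)Z=c\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big)+\langle AY,Z\rangle AX-\langle AX,Z\rangle AY .
\end{equation}

A \emph{Codazzi tensor} is a field $B$ of self-adjoint endomorphisms such that $\langle(\nabla_XB)Y,Z\rangle$ is totally symmetric. The shape operator is an example. We write $B_k=\nabla_{e_k}B$. For any endomorphism $L$,
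\begin{equation}\label{contraction}
\Big\langle\sum_kB_kLe_k,Z\Big\rangle=\trace(L\,\nabla_ZB).
\end{equation}
Where $B$ has constant rank, $\ker B$ is a totally geodesic distribution. Indeed, if $X,Y$ are sections of $\ker B$, then
\[
\langle B\nabla_XY,Z\rangle=-\langle(\nabla_ZB)X,Y\rangle=\langle B\nabla_ZX,Y\rangle=0 .
\]
On a dense open set, the distinct eigenvalues of $B$ are locally smooth functions with constant algebraic multiplicities. There the generalized eigenspaces form smooth, mutually orthogonal complex subbundles. In local arguments we always restrict to small open sets on which the relevant ranks and multiplicities are constant.

The $r$-tension field, whose vanishing characterizes $r$-harmonic maps, was computed by Wang and Maeta (see \cite{Maeta}, and \cite[Section 2]{BMOR} for indefinite metrics). For $r\ge3$ it can be written as
\[
\begin{split}
\tau_r=\oD^{r-1}\tau&-\sum_iR^N(\oD^{r-2}\tau,e_i)e_i\\
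&-\sum_{a+b=r-3}\sum_iR^N(\nabla^\varphi_{e_i}\oD^a\tau,\oD^b\tau)e_i ,
\end{split}
\]
where $a,b\geq0$. From now on $h$ is a nonzero constant. Then $\tau=h\eta$ and $\diver A=0$. For a function $f$ and a tangent field $V$, the formulas of Gauss and Weingarten give
\begin{equation}\label{Laplacian}
\begin{split}
\oD(f\eta+V)={}&\big(\Delta f+Sf-2\diver(AV)\big)\eta\\
&+2A\grad f-\trace\nabla^2V+A^2V .
\end{split}
\end{equation}
Write $\eta_a=\oD^a\eta=f_a\eta+V_a$, with $V_a$ tangent. The equation $\tau_r=0$ becomes
\begin{equation}\label{r-harm}
\begin{split}
\eta_{r-1}={}&c\,(m\,\eta_{r-2}-V_{r-2})\\
&+c\,h\sum_{a+b=r-3}\Big[\nabla^\varphi_{V_b}\eta_a+(hf_a-\diver V_a)\,\eta_b\Big].
\end{split}
\end{equation}
If $S$ is constant, then $\eta_a=S^a\eta$ and \eqref{r-harm} reduces to \eqref{criterion}. In general $\eta_1=S\eta$, and for $r=3$ equation \eqref{r-harm} is the system, found in \cite{BMOR,MOR},
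\begin{equation}\label{tri}
\Delta S+S^2-mcS-ch^2=0,\qquad A\grad S=0 .
\end{equation}

\section{Statement of the results}\label{Sec-results}

We say that \emph{the principal curvatures vary only in one principal direction} if the following condition holds.
\begin{itemize}
\item[(P)] At each point where $\grad\trace A^2\ne0$, this vector is an eigenvector of $A$, and the gradients of $\trace A^3,\dots,\trace A^m$ are multiples of it.
\end{itemize}
The eigenvector may be null and its eigenvalue may be multiple. Condition (P) is void if $\trace A^2$ is constant. Hence our main result contains Theorem~\ref{Th-known}.

\begin{theorem}\label{Th-main}
Let $r\ge3$, $m\ge2$ and $0\le t\le m$. Let $M^m$ be a non-minimal CMC hypersurface in $N^{m+1}_t(c)$. Suppose that either
\begin{itemize}
\item[(i)] $r=3$, or
\item[(ii)] $M^m$ satisfies {\rm(P)}.
\end{itemize}
Then $M^m$ is $r$-harmonic if and only if $\trace A^2$ is constant and satisfies \eqref{criterion}.

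In particular, every proper triharmonic CMC hypersurface of a pseudo-Riemannian space form has constant scalar curvature.
\end{theorem}

\begin{remark}\label{Rem-r=3}
In the arXiv version of \cite[Theorem 3.5]{BMOR}, the alternative $\trace A^2=0$ is listed for all $r\ge3$. As \eqref{tri} shows, for $r=3$ it is admissible only if $c=0$. This is why we state the criterion in the form \eqref{criterion}.
\end{remark}

\begin{remark}
Many CMC hypersurfaces with non-constant $\trace A^2$ satisfy (P). For instance, it holds for every hypersurface of a Riemannian space form which is generated by a profile curve under a polar action of cohomogeneity two, because the profile curve is a line of curvature. This covers rotation hypersurfaces and the $O(p)\times O(q)\times O(l)$-invariant hypersurfaces of $\s^{p+q+l-1}$.
\end{remark}

\begin{remark}
Without the CMC hypothesis, $\trace A^2$ need not be constant in either case of the theorem. For every $r\ge3$, Fu, Luo and Yang \cite{FLY} have found proper $r$-harmonic circular cones in $\R^4$. These satisfy (P), and their $\trace A^2$ is not constant.
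\end{remark}

The first consequence extends \cite[Corollary 3.8]{BMOR}.

\begin{corollary}\label{Cor-spacelike}
Let $M^m$ be a space-like $r$-harmonic CMC hypersurface in $N^{m+1}_1(c)$, where $c\ge0$ and $r\geq3$. If $r=3$, or if {\rm(P)} holds, then $M^m$ is minimal.
\end{corollary}

The proper $r$-harmonic hypersurfaces with diagonalizable shape operator and at most two distinct, \emph{constant} principal curvatures are classified in \cite[Theorem 3.13]{BMOR}. For $m\geq3$, the same classification holds if only the mean curvature is assumed constant.

\begin{corollary}\label{Cor-two}
Let $r\ge3$ and $m\ge3$. Let $M^m$ be a proper $r$-harmonic CMC hypersurface in $N^{m+1}_t(c)$ whose shape operator is diagonalizable over $\R$, with at most two distinct eigenvalues at each point. Then the principal curvatures of $M^m$ are constant.
\end{corollary}

Finally, in the Euclidean sphere and for $r=4$, condition (P) can be replaced by compactness.

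\begin{theorem}\label{Th-compact}
A compact non-minimal CMC hypersurface, without boundary, of $\s^{m+1}$ is $4$-harmonic if and only if $\|A\|^2$ is constant and
\[
\|A\|^4-m\|A\|^2-2m^2\alpha^2=0 .
\]
\end{theorem}

\begin{remark}
We do not know whether (P) can be omitted from Theorem~\ref{Th-main} when $r\ge4$.
\end{remark}

\section{Proofs}\label{Sec-proofs}

By Section~\ref{Sec-prel}, in Theorems~\ref{Th-main} and \ref{Th-compact} we only have to show that \eqref{r-harm} forces $S$ to be constant.

\subsection{A residue identity}
For self-adjoint endomorphisms $X,Y$ of a tangent space, consider the symmetric bilinear form
\[
\mathcal R(X,Y)=\sum_{j,l}\langle R(e_j,e_l)Ye_l,Xe_j\rangle .
\]
On our hypersurface, \eqref{Gauss} gives
\begin{equation}\label{RXY}
\begin{split}
\mathcal R(X,Y)={}&c\,\big(\trace X\trace Y-\trace(XY)\big)\\
&+\trace(AX)\trace(AY)-\trace(AXAY).
\end{split}
\end{equation}

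\begin{lemma}\label{Lem-residue}
Let $B$ be a Codazzi tensor on a pseudo-Riemannian manifold. For a complex parameter $z$, put
\[
G=(z-B)^{-1},\qquad F=\log\det(z-B),\qquad Z=G\grad\trace G .
\]
Then, at each point,
\begin{equation}\label{residue}
2\diver Z+2\langle\grad F,Z\rangle+\mathcal R(G,G)
\end{equation}
is the $z$-derivative of a rational function of $z$. In particular, all its residues vanish.
\end{lemma}

\begin{proof}
Only derivatives of $F$ occur, so the branch of the logarithm is irrelevant. We have $\nabla_{e_k}G=GB_kG$ and $e_kF=-\trace(GB_k)$. By \eqref{contraction}, $\diver G=-G\grad F$. Therefore
\[
\diver Z+\langle\grad F,Z\rangle=\trace(G\Hess\trace G).
\]
Let $B_{ijk}$ and $B_{ijkl}$ be the components of $\nabla B$ and $\nabla^2B$, the last index being the last derivative. Both are symmetric in $i,j,k$. For self-adjoint $X,Y,L$ put
\[
\begin{split}
\Lambda(X,Y)&=\sum X_{ij}Y_{kl}B_{ijkl},\\
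Q(X,Y,L)&=\sum X_{ii'}Y_{jj'}L_{kk'}B_{ijk}B_{i'j'k'} .
\end{split}
\]
The form $Q$ is totally symmetric. The Ricci identity gives
\[
B_{ijkl}-B_{klij}=B_{kijl}-B_{kilj}=\langle[R(e_l,e_j),B]e_k,e_i\rangle .
\]
Hence, for $X,Y$ commuting with $B$,
\begin{equation}\label{Ricci}
\Lambda(X,Y)-\Lambda(Y,X)=\mathcal R(BX,Y)-\mathcal R(X,BY).
\end{equation}
Differentiating $e_kF$ once more, we find
\[
\trace(Y\Hess F)=-\Lambda(G,Y)-Q(G,G,Y).
\]
Denote $\partial_z$ by a dot, so that $\dot F=\trace G$. We differentiate in $z$ with $Y$ fixed, and then put $Y=G$. This gives
\[
\trace(G\Hess\trace G)=-\Lambda(\dot G,G)-\tfrac23\,\partial_zQ(G,G,G).
\]
Since $BG=zG-I$ and $B\dot G=G+z\dot G$, formula \eqref{Ricci} yields
\[
2\Lambda(\dot G,G)=\partial_z\Lambda(G,G)+\mathcal R(G,G)+\mathcal R(\dot G,I).
\]
Thus \eqref{residue} equals $-\partial_z\big[\Lambda(G,G)+\mathcal R(G,I)+\frac43Q(G,G,G)\big]$.
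\end{proof}

\begin{remark}
If $B=A$ has constant eigenvalues, then $Z=0$, and the vanishing of the residues is Cartan's identity. Its pseudo-Riemannian version, for a real principal curvature whose algebraic and geometric multiplicities agree, is in \cite{Hahn}. For divergence identities related to Codazzi tensors in the Riemannian case, see \cite{CLZ}. The use of the resolvent makes any discussion of Jordan forms unnecessary.
\end{remark}

\subsection{The triharmonic case}

\begin{proposition}\label{Prop-null}
Let $M^m$ be a non-minimal CMC hypersurface in $N^{m+1}_t(c)$. If $A\grad S=0$, then $\langle\grad S,\grad S\rangle=0$.
\end{proposition}

\begin{proof}
By continuity, we may work where ranks and multiplicities are constant. Let $T$ be a real section of $\ker A$, and put $P=\nabla T$. Geodesics of $M$ which start tangent to $\ker A$ remain so for a short time. They are therefore geodesics of $N$, and along them $\eta$ is constant as a vector of the ambient pseudo-Euclidean space. So, for small $s$, the map $\Phi_s(x)=\exp^N_x(sT)$ locally sends $M$ into $M$, and $\eta\circ\Phi_s=\eta$. Differentiating, we get
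\begin{equation}\label{evolution}
A_{\Phi_s(x)}\circ d\Phi_s=A_x .
\end{equation}

\emph{The case $c\ne0$.} The following argument is a generating function version of the computation in \cite{CG2,FY}. If $\grad S$ is not null somewhere, we can choose $T$ with $\langle T,T\rangle=\pm1$. Let $\omega^2=c\langle T,T\rangle$. Then $\Phi_s=\cos(\omega s)\,x+\omega^{-1}\sin(\omega s)\,T$, and $d\Phi_s$ restricts on $T^\perp\subset T_xM$ to the endomorphism
\[
J_s=\cos(\omega s)\,I+\omega^{-1}\sin(\omega s)\,P .
\]
The tangent space at $\Phi_s(x)$ is the sum of this same subspace $T^\perp$ and the tangent line of the geodesic, which lies in $\ker A$. Hence \eqref{evolution} gives $h=\trace_{T^\perp}(A_xJ_s^{-1})$ for small $s$. The right-hand side is meromorphic in $s\in\C$ and changes sign under $s\mapsto s+\pi/\omega$. So $h=0$, a contradiction.

\emph{The case $c=0$.} Take $T=\grad S$. By \eqref{Gauss}, $R(\cdot,\cdot)T=0$, so $P=\Hess S$ is a Codazzi tensor. Differentiating $AT=0$ gives
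\begin{equation}\label{nablaTA}
\nabla_TA=-AP .
\end{equation}
The left-hand side is self-adjoint, so $AP=PA$. As $d\Phi_s=I+sP$, equation \eqref{evolution} gives $h=\trace(A(I+sP)^{-1})$. With $G=(z-P)^{-1}$, this means that
\begin{equation}\label{trAG}
\trace(AG)=h/z .
\end{equation}
Let $\mu_a$ be the distinct eigenvalues of $P$, with multiplicities $n_a$, generalized eigenspaces $E_a$ and spectral projections $\pi_a$. For $F=\log\det(z-P)$ we have
\[
\grad F=-\sum_a\frac{n_a\grad\mu_a}{z-\mu_a}.
\]

We first claim that
\begin{equation}\label{claim}
A\grad\mu_a\in E_a\quad\text{for all }a .
\end{equation}
Differentiate $A(z-P)=(z-P)A$ along $e_k$, apply the result to $Ge_k$ and sum over $k$. Using \eqref{contraction} and $\grad h=0$, we obtain
\[
A\grad F=-U+(z-P)\sum_kA_kGe_k,\qquad U=\sum_kP_kAGe_k .
\]
By \eqref{trAG} and \eqref{contraction},
\[
0=\grad\trace(AG)=\sum_kA_kGe_k+\sum_kP_kAG^2e_k=\sum_kA_kGe_k-\partial_zU .
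\]
Hence $G^2A\grad F=\partial_z(GU)$, and this has no residues. For $b\ne a$, the restriction of $G^2$ to $E_b$ is holomorphic and invertible at $z=\mu_a$. Applying $\pi_b$ and taking the residue at $\mu_a$, we get $\pi_bA\grad\mu_a=0$. This proves \eqref{claim}.

Next, we apply Lemma~\ref{Lem-residue} to $B=P+uA$ and differentiate at $u=0$. We have $\partial_uG=AG^2$. By \eqref{trAG}, the derivatives $\partial_uF=-h/z$ and $\partial_u\trace G=h/z^2$ are constant on $M$. Using \eqref{RXY}, we conclude that
\begin{equation}\label{linearized}
\diver W+\langle\grad F,W\rangle+\frac hz\trace(A^2G^2)-\trace(A^3G^3)
\end{equation}
has no residues, where
\[
W=AG^2\grad\trace G=\sum_an_aW_a,\qquad W_a=\frac{G^2A\grad\mu_a}{(z-\mu_a)^2}.
\]
By \eqref{claim}, $W_a$ is a finite sum of terms $(z-\mu_a)^{-j}W_{a,j}$, where $j\ge4$ and the vector fields $W_{a,j}$ do not depend on $z$. Thus $\diver W$ has no residues. Moreover $W_a\in A(E_a)$, so \eqref{claim} gives $\langle\grad\mu_b,W_a\rangle=0$ for $b\ne a$. Thus $\langle\grad F,W\rangle$ has no residues either. The last term of \eqref{linearized} is a $z$-derivative.

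It follows that $z^{-1}\trace(A^2G^2)$ has no residues. Since $A$ commutes with the nilpotent part of $P$,
\[
\trace(A^2G^2)=\sum_a\frac{\trace(A^2\pi_a)}{(z-\mu_a)^2}.
\]
Hence $\trace(A^2\pi_a)=0$ whenever $\mu_a\ne0$. Finally, by \eqref{nablaTA},
\[
\langle\grad S,\grad S\rangle=-2\trace(A^2P)=-2\sum_a\mu_a\trace(A^2\pi_a)=0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{Lem-null}
Suppose that, on an open set, $T=\grad S$ satisfies $\langle T,T\rangle=0$ and $AT=kT$, and that $\Delta S$ is a function of $S$. Then $\Delta S=0$ on this set.
\end{lemma}

\begin{proof}
Let $P=\nabla T$. Then $PT=0$ and, by \eqref{Gauss},
\[
(\nabla_TP)X=-P^2X+(c+k^2)\langle X,T\rangle T .
\]
Therefore $T(\trace P^j)=-j\trace P^{j+1}$ for $j\geq1$. Since $T(S)=0$, we have $T(\trace P)=-T(\Delta S)=0$. By induction, $\trace P^j=0$ for all $j\ge2$. So $P$ is nilpotent and $\trace P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-main}, case {\rm(i)}]
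By \eqref{tri} and Proposition~\ref{Prop-null}, Lemma~\ref{Lem-null} applies with $k=0$. Then $S^2-mcS-ch^2=0$ on $M$, and so $S$ is constant.
\end{proof}

\subsection{Arbitrary order: reduction to ordinary differential equations}
In this subsection, a \emph{unit} field is a real or purely imaginary vector field $T$ with $\langle T,T\rangle=1$. A prime denotes the derivative along $T$.

\begin{lemma}\label{Lem-ODE}
Let $T$ be a unit field such that $T^\perp$ is integrable, $AT=kT$, and $Xk=0$ for all $X\perp T$. Let $K$ be the endomorphism $X\mapsto\nabla_XT$ of $T^\perp$. Then:
\begin{itemize}
\item[(a)] $K$ commutes with $A$, and $(k-A)\nabla_TT=0$;
\item[(b)] if $k$ is everywhere an eigenvalue of $A|_{T^\perp}$, then $k$ is constant;
\item[(c)] if $\nabla_TT=0$, then along each integral curve of $T$ the joint eigenvalues $(\lambda_i,\kappa_i)$, $1\le i\le m-1$, of $A|_{T^\perp}$ and $K$ satisfy
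\begin{equation}\label{ODE}
\lambda_i'=(k-\lambda_i)\kappa_i,\qquad \kappa_i'=-\kappa_i^2-k\lambda_i-c,\qquad k=h-\sum_j\lambda_j .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The operator $K$ is self-adjoint, and for $X\perp T$ the Codazzi equation gives
\[
(\nabla_TA)X=(\nabla_XA)T=(k-A)KX .
\]
As $\nabla_TA$ is self-adjoint and $(\nabla_TA)T=k'T+(k-A)\nabla_TT$, we obtain (a). Let $E$ be the generalized $k$-eigenspace of $A|_{T^\perp}$. Taking the trace of the displayed formula on $E$, we find $k'\dim E=0$, which proves (b).

If $\nabla_TT=0$, then in a parallel frame of $T^\perp$ we have $A'=(k-A)K$ and, by \eqref{Gauss}, $K'=-K^2-kA-c$. Choose the frame so that both matrices are upper triangular at the initial point. By uniqueness they remain upper triangular, and their diagonal entries satisfy \eqref{ODE}.
\end{proof}

From now until the end of the proof of case (ii), we assume that (P) and \eqref{r-harm} hold and that $S$ is not constant. We work on a small open set where $\grad S\ne0$ and the level sets of $S$ are connected. There the principal curvatures are smooth functions of $S$, and $A\grad S=k\grad S$ for one of them, $k$. We may also assume that $\rho=\langle\grad S,\grad S\rangle$ vanishes either everywhere or nowhere.

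\begin{lemma}\label{Lem-isop}
The functions $\rho$ and $\Delta S$ depend only on $S$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $\rho\neq0$. We apply Lemma~\ref{Lem-ODE} to $T=\grad S/\sqrt\rho$. For $X\perp T$ we have $X\rho=2\rho\langle\nabla_TT,X\rangle$. If $k$ is a simple eigenvalue, then $\nabla_TT=0$ by (a), and we are done.

Otherwise $k$ is constant by (b), and $k\ne0$ by Proposition~\ref{Prop-null}. Fix a level set $\Sigma$ of $S$. Its normal geodesics in $M$ stay tangent to $\ker(A-k)$, so Lemma~\ref{Lem-ODE}(c) applies to their unit tangent field. Along them, the functions $\ell_i=1/(\lambda_i-k)$, defined for $\lambda_i\ne k$, satisfy
\[
\ell_i''=-(c+k^2)\ell_i-k,\qquad \sum_i1/\ell_i=h-mk .
\]
Let $y''=-(c+k^2)y$, $y(0)=0$, $y'(0)=1$, and put $Y(s)=\int_0^sy$. Then
\[
\ell_i(s)=\ell_i(0)\,y'(s)+\theta\,d_i\,y(s)-kY(s).
\]
Here $\ell_i(0)$ and $d_i=d\ell_i/dS$ are constant on $\Sigma$, and $\theta$ is the value of $\sqrt\rho$ at the starting point.

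Suppose that $\rho$ is not constant on $\Sigma$. Then the relation $\sum1/\ell_i=h-mk$ holds for infinitely many $\theta$, hence identically in $\theta$. A term with $d_i\ne0$ has a pole at $\theta=(kY-\ell_i(0)y')/(d_iy)$, with residue $1/(d_iy)$. Now $k\ne0$, and $Y$ and $y'$ are linearly independent. So, for generic $s$, two of these poles coincide only if the corresponding $d_i$ are equal, and no cancellation is possible. Hence all $d_i$ vanish. This contradicts $\grad S\ne0$, and the first assertion follows.

For the second one, apply Lemma~\ref{Lem-residue} to $B=A$. Then $Z=\chi\grad S$, where $\chi=(z-k)^{-1}\partial_S\trace G$. By \eqref{RXY} and the first assertion, \eqref{residue} is the sum of $-2\chi\,\Delta S$ and a function of $z$ and $S$ only. Since $h$ is constant, at each value of $S$ some principal curvature $\mu\ne k$ has $d\mu/dS\ne0$. If $n$ is its multiplicity, the residue of $\chi$ at $\mu$ is $-n(\mu-k)^{-2}\,d\mu/dS\neq0$. So $\Delta S$ is determined by $S$.
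\end{proof}

By Lemma~\ref{Lem-isop}, there is a real or purely imaginary function $s$ of $S$, with $ds\neq0$, such that $T=\grad s$ has $\langle T,T\rangle=e\in\{0,1\}$. If $\rho=0$ we take $s=S$. Then $\nabla_TT=0$, and $\kappa=\diver T$ is a function of $s$. From here on a prime means $d/ds$.

For a gradient field $V$ we have $\trace\nabla^2V=\grad\diver V+{\rm Ric}\,V$, where ${\rm Ric}=(m-1)c+hA-A^2$. So, for functions $f(s)$ and $g(s)$, formula \eqref{Laplacian} becomes
\begin{equation}\label{reduced}
\begin{split}
-\oD(f\eta+gT)={}&\big[e(f'+2kg)'+\kappa(f'+2kg)-Sf\big]\eta\\
+{}&\big[(eg'+\kappa g)'+((m-1)c+hk-2k^2)g-2kf'\big]T .
\end{split}
\end{equation}
In particular, $\eta_a=f_a(s)\eta+g_a(s)T$ for all $a$.

If $e=0$, then $\kappa=0$ by Lemma~\ref{Lem-null}. Thus $f_a=S^a$, $\diver V_a=0$, and $\nabla^\varphi_T\eta_a$ is tangent to $M$. The normal part of \eqref{r-harm} is then the polynomial equation \eqref{criterion}, which is impossible for non-constant $S$. \emph{Therefore $e=1$}, and \eqref{ODE} holds, with
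\[
\kappa=\sum_i\kappa_i,\qquad S=k^2+\sum_i\lambda_i^2 .
\]

\begin{lemma}\label{Lem-Cartan}
Let $(b_i)$ be either $(\lambda_i)$ or $(\kappa_i)$. Then, for every $\beta\in\C$,
\begin{equation}\label{Cartan}
\sum_{i:\,b_i=\beta}\ \sum_{j:\,b_j\ne\beta}\frac{c+\lambda_i\lambda_j+\kappa_i\kappa_j}{b_i-b_j}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The $\lambda_i$ depend only on $s$. If $\lambda_i\ne k$, so does $\kappa_i=\lambda_i'/(k-\lambda_i)$. Let $p_j$ be the sum of the $j$-th powers of the remaining $\kappa_i$. Then $p_0$ is constant, and $p_1$ depends only on $s$ because $\kappa$ does. By \eqref{ODE}, $p_j'=-j\big(p_{j+1}+(c+k^2)p_{j-1}\big)$, so all the $p_j$ depend only on $s$.

Thus $A$ and $K$ have constant eigenvalues on each level set $\Sigma$ of $s$. They are Codazzi tensors on $\Sigma$, since they are the shape operators of $\Sigma\subset N$ for the parallel normal fields $\eta$ and $-T$. Apply Lemma~\ref{Lem-residue} on $\Sigma$ to either of them. We have $Z=0$ and, by the Gauss equation of $\Sigma$,
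\begin{equation}\label{rational}
\mathcal R(G,G)=\sum_{i\ne j}\frac{c+\lambda_i\lambda_j+\kappa_i\kappa_j}{(z-b_i)(z-b_j)} .
\end{equation}
The vanishing of the residue at $\beta$ is \eqref{Cartan}.
\end{proof}

\subsection{Arbitrary order: behaviour at infinity}
We regard \eqref{ODE} as a polynomial vector field on $\C^{2m-2}$, and study its poles in the manner of the classical Kovalevskaya--Painlev\'e test. Our solution extends holomorphically to a disc in the $s$-plane. Let $\mathcal V$ be its Zariski closure. This is an irreducible variety, invariant under \eqref{ODE}, on which $S$ is not constant.

Let $\mathcal C$ be the common zero set of the top degree parts of the polynomials which vanish on $\mathcal V$. It is the cone over the points at infinity of $\mathcal V$, and $\dim\mathcal C=\dim\mathcal V$. It has the following properties.
\begin{itemize}
\item[(C1)] $\mathcal C$ is invariant under the \emph{homogeneous system}, that is, \eqref{ODE} with $h=c=0$. Indeed, this system is the top degree part of \eqref{ODE}.
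\item[(C2)] The polynomials $f_{r-1}$ and $g_{r-1}$, computed from \eqref{ODE} and \eqref{reduced} with $h=c=0$, vanish on $\mathcal C$. Indeed, $f_a$ and $g_a$ are polynomials of degree at most $2a$, whose parts of degree $2a$ are obtained by putting $h=c=0$, and the right-hand side of \eqref{r-harm} has degree at most $2r-4$.
\item[(C3)] The identities \eqref{Cartan} hold on $\mathcal C$ with $c=0$. Indeed, the set of all $(\lambda_i,\kappa_i,c)$ satisfying \eqref{Cartan} is constructible. It is also closed, being defined by the vanishing of the contour integrals of \eqref{rational}. So it is algebraic, and \eqref{Cartan} holds on $\mathcal V$. This set is invariant under $(\lambda_i,\kappa_i,c)\mapsto(\theta\lambda_i,\theta\kappa_i,\theta^2c)$, and each point of $\mathcal C$ is a limit of points $\theta x$ with $x\in\mathcal V$ and $\theta\to0$.
\end{itemize}
In the next two lemmas $h=c=0$, so that $k=-\sum\lambda_i$. In the coordinates $u_i=\kappa_i+\ii\lambda_i$ and $v_i=\kappa_i-\ii\lambda_i$, the homogeneous system is
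\begin{equation}\label{uv}
u_i'=(\ii k-\kappa_i)u_i,\qquad v_i'=(-\ii k-\kappa_i)v_i .
\end{equation}
We shall use an elementary fact. If $\beta_1,\dots,\beta_d$ are distinct nonzero complex numbers and $n_1,\dots,n_d>0$, then
\begin{equation}\label{fact}
\sum_{b\ne a}n_b\frac{\beta_a\beta_b}{\beta_a-\beta_b}=0\ \text{ for all }a\quad\Longrightarrow\quad d\le1 .
\end{equation}
To see this, multiply by $n_a/\beta_a$ and sum over $a$. The result is $\sum_{a<b}n_an_b=0$.

\begin{lemma}\label{Lem-lines}
Every invariant line through the origin contained in $\mathcal C$ is spanned by a vector with
\begin{equation}\label{real-line}
(\lambda_i,\kappa_i)=(\xi_i,1)\ \ (i\in J),\qquad(\lambda_i,\kappa_i)=(0,0)\ \ (i\notin J),
\end{equation}
where $J\ne\emptyset$, the $\xi_i$ are real and $\sum_{i\in J}\xi_i=0$.
\end{lemma}

\begin{proof}
At a nonzero point of the line, \eqref{uv} gives a number $\nu$ such that
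\[
u_i(\kappa_i-\nu-\ii k)=0,\qquad v_i(\kappa_i-\nu+\ii k)=0\qquad\text{for all }i .
\]

Suppose that $k\ne0$, and put $w_\pm=\nu\pm\ii k$. Then $u_iv_i=0$ for all $i$. So each nonzero pair $(\lambda_i,\kappa_i)$ equals $(-\ii w_+,w_+)$ or $(\ii w_-,w_-)$. If both types occur, take $b_i=\kappa_i$ and $\beta=w_+$ in \eqref{Cartan}. The left-hand side is a positive multiple of $w_+w_-/(w_+-w_-)\ne0$, against (C3).

Hence only one type occurs. By the symmetry $\ii\mapsto-\ii$, we may assume that it is the first, and that it occurs $q\ge1$ times. Along the line, with $w=w_+$,
\[
k=\ii qw,\quad \kappa=qw,\quad S=-q(q+1)w^2,\quad w'=-(q+1)w^2 .
\]
Let $x=j(q+1)$. By \eqref{reduced}, $-\oD$ sends $w^j(f\eta+gT)$, with $f,g$ constant, to $w^{j+2}(\tilde f\eta+\tilde gT)$, where
\[
\begin{split}
\tilde f&=[x(x+1)+q(q+1)]f-2\ii q(x+1)g,\\
\tilde g&=[x(x+1)+q(q-1)]g+2\ii qxf .
\end{split}
\]
So $\tilde f-\ii\tilde g=(x+q)(x+q+1)(f-\ii g)$. Starting from $\eta$ and taking $j=0,2,4,\dots$, we find $f_{r-1}-\ii g_{r-1}\ne0$, against (C2).

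Therefore $k=0$, and $\kappa_i=\nu$ on the set $J$ of indices with $(\lambda_i,\kappa_i)\ne(0,0)$. We now use (C3) with $b_i=\lambda_i$. If $\nu=0$, then \eqref{fact} shows that the nonzero $\lambda_i$ are all equal, which contradicts $\sum\lambda_i=0$. So we can normalize $\nu=1$. This gives \eqref{real-line} with complex $\xi_i$ such that
\[
\sum_{j\in J}\xi_j=0,\qquad\sum_{j\in J,\ \xi_j\ne\xi_i}\frac{1+\xi_i\xi_j}{\xi_i-\xi_j}=0\quad(i\in J).
\]
If $\xi_i=\pm\ii$, each term of the second sum equals $-\xi_i$. Then the sum is empty and all the $\xi_j$ equal $\xi_i$, which contradicts the first equation. So we can write $\xi_j=\cot\theta_j$, and the terms of the second sum are $\cot(\theta_j-\theta_i)$.

Now ${\rm Im}\cot\theta$ has the sign of $-{\rm Im}\,\theta$. Choosing $i$ with ${\rm Im}\,\theta_i$ maximal, we see that all the $\theta_j$ have the same imaginary part. Since $\sum\cot\theta_j=0$, this imaginary part is zero.
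\end{proof}

\begin{lemma}\label{Lem-curve}
$\mathcal V$ is a curve.
\end{lemma}

\begin{proof}
Suppose that $\dim\mathcal C\ge2$. The hyperplanes $u_i=0$ and $v_i=0$ are invariant, and so are intersections and irreducible components of invariant varieties. Cutting successively with these hyperplanes, we obtain an irreducible invariant cone $\mathcal W\subset\mathcal C$ of dimension $2$. Let $\Gamma$ be the corresponding projective curve. If a coordinate $u_i$ or $v_i$ is not identically zero on $\mathcal W$, its zeros on $\Gamma$ form a nonempty finite invariant set. So each of these zeros is an invariant line.

We claim that $k=0$ on $\mathcal W$. Suppose not, and take a trajectory through a point where $k\ne0$. By Lemma~\ref{Lem-lines} it is not contained in a line through the origin, so its image is Zariski dense in $\Gamma$. Let $I$ be the set of indices with $u_iv_i\not\equiv0$ on $\mathcal W$. It is not empty, because $\mathcal W$ contains a line \eqref{real-line}, on which $u_iv_i\neq0$ for $i\in J$.

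By \eqref{uv}, the functions $u_i/v_i$, $i\in I$, all have logarithmic derivative $2\ii k$. They are thus non-constant rational functions on $\Gamma$, and are constant multiples of each other. A common zero on the normalization of $\Gamma$ gives a point of $\Gamma$ at which $u_i=0$ for all $i\in I$. This is an invariant line on which all the products $u_iv_i$ vanish, against Lemma~\ref{Lem-lines}. The claim is proved.

The trajectory through a nonzero point $(\lambda_i,\kappa_i)$ of $\mathcal W$ is therefore
\[
s\mapsto(\lambda_i,\kappa_i)/(1+s\kappa_i).
\]
Since $k=0$ along it, $\sum_{\kappa_i=\beta}\lambda_i=0$ for each $\beta$. Then (C3) with $b_i=\kappa_i$, together with \eqref{fact}, shows that the nonzero $\kappa_i$ are all equal. As $s\to\infty$, the trajectory tends to a point of $\mathcal W$ where $k$ and all the $\kappa_i$ vanish. This is a zero of the vector field, so by Lemma~\ref{Lem-lines} it is the origin. Hence $\lambda_i=0$ whenever $\kappa_i=0$, and our point spans an invariant line.

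By Lemma~\ref{Lem-lines}, every point of the complex curve $\Gamma$ is then real in the coordinates $\lambda_i,\kappa_i$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-main}, case {\rm(ii)}]
We return to the given values of $h$ and $c$. By Lemma~\ref{Lem-curve}, $\mathcal C$ is a finite union of lines. Each is invariant, so it is of the form \eqref{real-line}. Let $\widehat{\mathcal V}$ be the smooth compact model of $\mathcal V$.

\emph{Step 1: expansions.} Consider a point of $\widehat{\mathcal V}$ at infinity, with direction \eqref{real-line}. Let $w=\kappa_j$ for some $j\in J$. Near this point $w\to\infty$ and $k=o(w)$, so $w'=-w^2(1+o(1))$. Hence the form $dw/w'=(1+o(1))\,d(1/w)$ is holomorphic there. Let $s$ now denote its primitive which vanishes at the point. Then $sw\to1$, the derivation \eqref{ODE} is $d/ds$, and the coordinates are Puiseux series in $s$. For $i\in J$ we write
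\[
\lambda_i=\frac{\xi_i}s+x_i,\qquad\kappa_i=\frac1s+y_i .
\]
The series $x_i$, $y_i$ and $k$ contain only exponents greater than $-1$, and so do $\lambda_i$ and $\kappa_i$ for $i\notin J$.

For $i\notin J$, \eqref{ODE} expresses $(\lambda_i,\kappa_i)'$ as a matrix of size $o(1/s)$ applied to $(\lambda_i,\kappa_i)$, plus a constant. Comparing leading terms, we see that $\lambda_i$ and $\kappa_i$ are bounded. For $i\in J$, \eqref{ODE} reads
\[
\begin{split}
sy_i'+2y_i&=-\xi_ik-s(y_i^2+kx_i+c),\\
sx_i'+x_i&=k-\xi_iy_i+s(k-x_i)y_i .
\end{split}
\]
If the leading exponent $\gamma$ of $k$ satisfies $-1<\gamma\le0$, it follows that
\begin{equation}\label{xy}
y_i=-\frac{\xi_i}{\gamma+2}\,k+o(k),\qquad x_i=\frac1{\gamma+1}\Big(1+\frac{\xi_i^2}{\gamma+2}\Big)k+o(k).
\end{equation}

\emph{Step 2: $k$ is a nonzero constant.} Since $\sum\xi_i=0$, we have
\[
h=k+\sum_{i\in J}x_i+O(1).
\]
The $\xi_i$ are real, so the coefficient of $k$ in each $x_i$ in \eqref{xy} is positive. Hence $\gamma<0$ is impossible. So $k$ has no poles on $\widehat{\mathcal V}$, and it is constant. As $\rho\ne0$, Proposition~\ref{Prop-null} shows that $k\ne0$.

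\emph{Step 3: a pole of $S$.} The non-constant function $S$ has a pole at some point at infinity. There $x_i$ and $y_i$ are bounded, by \eqref{xy} with $\gamma=0$. So the $\xi_i$ are not all zero. With $q=|J|$,
\[
S=\frac\sigma{s^2}+O(1/s),\qquad\sigma=\sum_{i\in J}\xi_i^2>0,\qquad\kappa=\frac qs+O(1).
\]
Put $\nu=(q-1)/2$. By \eqref{reduced} and induction,
\[
(-1)^af_a=\phi_as^{-2a}+o(s^{-2a}),\qquad(-1)^ag_a=k\,\psi_as^{1-2a}+o(s^{1-2a}),
\]
where $\phi_0=1$, $\psi_0=0$ and
\begin{equation}\label{recursion}
\phi_{a+1}=[4a(a-\nu)-\sigma]\phi_a,\qquad\psi_{a+1}=4a(a-\nu-1)\psi_a+4a\phi_a .
\end{equation}
Both components of the right-hand side of \eqref{r-harm} are $O(s^{4-2r})$. Since $k\ne0$, we must have
\[
\phi_{r-1}=\psi_{r-1}=0 .
\]

The first equation gives $\sigma=4j(j-\nu)$ for some $0\leq j\le r-2$. As $\sigma>0$, we have $j\ge1$ and $j>\nu$. Write $(x)_a=x(x+1)\cdots(x+a-1)$. Then $\phi_a=4^a(-j)_a(j-\nu)_a$. Using $(a-\nu)_{j-a}(j-\nu)_a=(a-\nu)_j$, we obtain from \eqref{recursion}
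\[
\begin{split}
\psi_{j+1}&=\sum_{a=1}^j4a\,\phi_a\prod_{b=a+1}^j4b(b-\nu-1)\\
&=4^{j+1}\,j\cdot j!\sum_{a=1}^j(-1)^a\binom{j-1}{a-1}(a-\nu)_j .
\end{split}
\]
The last sum is $(-1)^j$ times the forward difference of order $j-1$ of $(x)_j$, taken at $x=1-\nu$. This difference is $j!\,(x+j-1)=j!\,(j-\nu)$. Hence
\[
\psi_{j+1}=(-4)^j(j!)^2\sigma\ne0 .
\]
For $a>j$ we have $\phi_a=0$ and $a-\nu-1>0$. So \eqref{recursion} gives $\psi_a\ne0$ for all $a>j$, and in particular $\psi_{r-1}\ne0$. This contradiction proves that $S$ is constant.
\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Corollary~\ref{Cor-spacelike}]
If $\alpha\ne0$, then $\trace A^2>0$, and Theorem~\ref{Th-main} gives \eqref{criterion} with $\varepsilon=-1$ and $c\ge0$. But the left-hand side of \eqref{criterion} is then negative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-two}]
We have $S\ge h^2/m$, with equality at the umbilical points. So, near a point where $\grad S\ne0$, there are exactly two principal curvatures $\lambda$ and $\mu$, with constant multiplicities and nondegenerate eigenspaces $E_\lambda$ and $E_\mu$. As $m\ge3$, we may assume that $\dim E_\lambda\ge2$.

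For $X,Y,Z\in E_\lambda$, the expression $\langle(\nabla_XA)Y,Z\rangle=X(\lambda)\langle Y,Z\rangle$ is totally symmetric. Hence $X(\lambda)=0$, that is, $\grad\lambda\in E_\mu$. Since $h$ is constant, every $\trace A^j$ is a function of $\lambda$. Thus (P) holds, and $S$ is constant by Theorem~\ref{Th-main}. The values of $h$ and $S$ leave finitely many possibilities for the principal curvatures, which are therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-compact}]
The field $\eta=\tau/h$ is globally defined. For $r=4$ and $c=1$ we have $V_0=V_1=0$, and the normal part of \eqref{r-harm} is
\[
\big\langle\oD^3\eta-m\oD^2\eta-2h^2\oD\eta,\eta\big\rangle=0 .
\]
Let $\beta_-<0<\beta_+$ be the roots of $x^2-mx-2h^2$, and put
\[
\zeta=(\oD-\beta_+)\eta=(S-\beta_+)\eta .
\]
Multiplying the equation by $S-\beta_+$, we get $\langle\oD(\oD-\beta_-)\zeta,\zeta\rangle=0$. Integration by parts gives
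\[
\int_M\big(\|\oD\zeta\|^2-\beta_-\|\nabla^\varphi\zeta\|^2\big)\,dV=0 .
\]
Hence $\nabla^\varphi\zeta=0$, and the normal part of this equation is $dS=0$.
\end{proof}

\end{document}
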